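\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Bundles of arbitrary rank over Kodaira surfaces]{Moduli spaces of stable bundles of arbitrary rank over Kodaira surfaces}
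\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a primary Kodaira surface with elliptic fibre $T$. For every rank $r\ge2$ and every Gauduchon metric, we identify each two-dimensional moduli space of polystable bundles with fixed determinant with $X/T[r]$, both inside and outside the filtrable range. In higher dimensions, apart from one explicit series of Chern classes, the moduli spaces of stable bundles are connected and non-K\"ahler, and each of them determines $X$ and $r$.
\end{abstract}

\maketitle

\section{Introduction}

Moduli spaces of sheaves on primary Kodaira surfaces are among the few known sources of non-K\"ahler holomorphic symplectic manifolds. Such a surface $X$ is a principal bundle over an elliptic curve $B$, with an elliptic curve $T$ as structure group. Its topological type is given by the order $m$ of the torsion of $H^2(X,\Z)$. Toma \cite{Toma} obtained compact moduli spaces when the Chern classes force all sheaves to be irreducible. We call this the {\em irreducible range}; in rank 2 it is the non-filtrable range. For rank 2 and in this range, Aprodu, Moraru and Toma \cite{AMT} proved that the two-dimensional moduli spaces with fixed determinant are primary Kodaira surfaces, homeomorphic to unramified covers of $X$ if a universal bundle exists. Under the same restrictions, Boulter \cite{Boulter} showed that the higher-dimensional spaces are not K\"ahler, and that the base of their Lagrangian fibration is not a symmetric power of $B$. In the filtrable range stability depends on a Gauduchon metric and is governed by real inequalities; for rank 2 see \cite{BM2}.

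Here we allow any rank $r\ge 2$, any Gauduchon metric, and the filtrable range. We first determine all two-dimensional moduli spaces with fixed determinant (Theorem \ref{thm:main}). The space of polystable bundles is always the quotient $X/T[r]$ of $X$ by the $r$-torsion of $T$. This is a primary Kodaira surface with invariant $rm$, so it is never homeomorphic to $X$. The stable bundles fill the whole surface in the irreducible range, and otherwise form the complement of finitely many real 3-tori. They always admit a universal bundle (Proposition \ref{prop:universal}).

The method is to lift the spectral map to an explicit principal $T$-bundle $Z$ over the space of spectral curves. We construct the lift from the twisted Fourier--Mukai transform of \cite{BM1,BB,BHT}, taking as a model Yoshioka's Albanese map for sheaves on abelian surfaces \cite{Yoshioka}. It exists in every dimension. In dimensions greater than two we exclude one series of Chern classes, called {\em split}, which does not meet the irreducible range. All the other moduli spaces, compact or not, turn out to be non-empty, connected and non-K\"ahler, with $b_1=3$ (Theorem \ref{thm:higher}).

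The last section contains Torelli theorems for these spaces. Their bimeromorphic type determines $X$ and $r$, and none of them is bimeromorphic to a Douady space of points of a Kodaira surface (Theorem \ref{thm:torelli}). When the spectral curves are very ample we also recover $c_1$, up to twists and torsion. In the irreducible range this gives a complete biholomorphic classification when the dimension is at least 10 and the rank is at least 3 and prime to $m$ (Corollary \ref{cor:classification}).

\section{Sheaves of arbitrary rank on Kodaira surfaces}
\label{sec:sheaves}

Write $X=\Theta^*/\langle\tau\rangle$, where $\Theta^*$ is the complement of the zero section in a line bundle $\Theta$ of degree $m>0$ on $B$, and $|\tau|>1$. Let $\pi:X\to B$ be the projection, with fibres $X_b$. The group $T=\C^*/\langle\tau\rangle$ is written multiplicatively, and $\gamma\in H_1(T,\Z)$ is the class of the unit circle. Line bundles of degree $m$ on $B$ are translates of one another, so $X$ depends only on $(B,m,\tau)$. The map $z\mapsto z^{\otimes r}$ shows that $X/T[r]$ corresponds to $(B,rm,\tau)$. Recall that $\pi^*$ identifies $\Pic(B)$ with the group of line bundles on $X$ that are trivial on the general fibre.

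For $\lambda\in\C^*$, let $L_\lambda$ be the line bundle whose local sections are the functions on $\Theta^*$ with $f(\tau z)=\lambda f(z)$. Then $L_\tau=\pi^*\Theta^{-1}$. Fix a Gauduchon metric, scaled so that the fibres have degree 1. Since the degree is a continuous homomorphism $\Pic(X)\to\R$, we have
\begin{equation}\label{eq:degree}
\deg\pi^*N=\deg N,\qquad \deg L_\lambda=-m\log|\lambda|/\log|\tau|.
\end{equation}

Fix $r\ge2$, a line bundle $\delta$ with first Chern class $c_1$, and $c_2\in\Z$. Put
\[
\mu:=\frac{\deg\delta}{r},\qquad n:=rc_2-\frac{r-1}{2}\,c_1^2,
\]
and assume $n\ge1$. The simple torsion-free sheaves with invariants $(r,\delta,c_2)$ form a possibly non-Hausdorff complex manifold $\mathcal S$ of dimension $2n$, with local universal families. Its tangent space at $E$ is the trace-free part of $\Ext^1(E,E)$, on which the form $\tr(u\circ v)$ is symplectic \cite{KO,Mukai,Toma}. The stable vector bundles form a Hausdorff open subset $\M^{st}$. The set $\M^{pst}$ of polystable bundles is given the topology of the moduli space of Hermite--Einstein connections \cite{LT}. A torsion-free sheaf is {\em irreducible} if it has no non-zero subsheaf of smaller rank. The invariants are in the {\em irreducible range} if all torsion-free sheaves with these invariants are irreducible.

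Let $J=B\times T$, with projection $p$ to $B$. The curves $T_b=p^{-1}(b)$ are called vertical, and the other irreducible curves horizontal. A {\em twisted sheaf} on $J$ is a coherent sheaf $\F$ on $B\times\C^*$ with an isomorphism $\tau^*\F\cong\F\otimes\Theta^{-1}$. Equivalently, it is twisted by the class $\alpha\in H^2(J,\cO^*)$ which, up to sign, is the cup product of $p^*\Theta$ with the class of the covering $B\times\C^*\to J$. Thus the topological class $[\alpha]\in H^3(J,\Z)$ is Poincar\'e dual to $\pm m\gamma$.

A curve $C\subset J$ has a non-compact neighbourhood $W$ that retracts onto it. Then $H^3(W,\Z)=0$, and $H^2(W,\cO)=0$ by \cite{Siu}, so $W$ carries a twisted line bundle. Tensoring with its inverse identifies twisted sheaves supported on $C$ with ordinary ones, and preserves Ext groups. We refer to this as {\em untwisting}.

The bundles $L_\lambda$ form a line bundle $\mathcal U$ on $X\times\C^*$. The functor
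\[
\Phi(E):=R(\pi\times\mathrm{id})_*(\mathrm{pr}_X^*E\otimes\mathcal U)[1]
\]
is an equivalence from the bounded coherent derived category of $X$ to that of twisted sheaves on $J$; see \cite[Section 4]{BHT} and \cite{BB}. Let $\Psi$ be its inverse. Locally over $B$ these are the usual Fourier--Mukai transforms along $T$. In particular, they are defined in families and commute with base change. For $x=(b,[\lambda])\in J$ and $y\in X_b$,
\begin{equation}\label{eq:points}
\Psi(\cO_x)=L_\lambda^{-1}|_{X_b},\qquad \Phi(\cO_y)=Q_y[1],
\end{equation}
where $Q_y$ runs through the line bundles of degree 0 on $T_b$.

Below, a {\em pure sheaf} means a twisted sheaf of pure dimension one. Its {\em support} is the effective divisor on $J$ defined by its Fitting ideal.

\begin{lemma}\label{lem:transform}
{\rm (i)} If $E\neq0$ is torsion-free, then $\widehat E:=\Phi(E)$ is a pure sheaf. In a flat family, the sheaves $\widehat E$ form a flat family and their supports $C_E$ vary holomorphically.

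{\rm (ii)} If $\F$ is a pure sheaf and $\Hom(\F,Q_y)=\Hom(Q_y,\F)=0$ for all $y$, then $\Psi(\F)$ is a vector bundle. This holds if the support of $\F$ has no vertical component.
\end{lemma}

\begin{proof}
Every twisted sheaf is torsion. Indeed, if $\F$ has rank $k$, then $\tau^*\det\F\cong\det\F\otimes\Theta^{-k}$, and taking degrees along $B$ gives $k=0$. Since $E$ is flat over $B$, the complex $\Phi(E)$ is locally represented by a map $K^{-1}\to K^0$ of free sheaves. Its kernel and cokernel are torsion, so it is an injective square matrix. Such a presentation also exists in families, compatibly with base change. This proves (i).

For (ii), we have $\Ext^i(\Psi(\F),\cO_y)=\Ext^{i+1}(\F,Q_y)$. By untwisting and Serre duality on $J$, this vanishes for all $y$ and all $i\ne0$.
\end{proof}

We call $C_E$ the {\em spectral curve} of $E$. By (i), $\Phi$ preserves short exact sequences of torsion-free sheaves. Hence $E$ is irreducible whenever $C_E$ is integral.

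Let $\F$ be a pure sheaf with support $C$. For general $b$, it follows from \eqref{eq:points} that $\Psi(\F)|_{X_b}$ is an iterated extension of the line bundles $L_{\lambda_i}^{-1}|_{X_b}$, where $C\cap T_b=\sum[\lambda_i]$. Thus
\begin{equation}\label{eq:fibre}
\operatorname{rk}\Psi(\F)=C\cdot T_b,\qquad
\det\Psi(\F)|_{X_b}\cong L^{-1}_{\prod\lambda_i}|_{X_b}.
\end{equation}
The spectral curves $C_\delta$ and $C_{\cO}$ of $\delta$ and $\cO_X$ are sections of $p$. If $E$ has invariants $(r,\delta,c_2)$, then \eqref{eq:fibre} gives
\begin{equation}\label{eq:class}
C_E\in|C_\delta+(r-1)C_{\cO}+p^*\mathfrak b|
\end{equation}
for some divisor $\mathfrak b$ on $B$. Untwisting and Riemann--Roch on $J$ give $\chi(E,E')=-C_E\cdot C_{E'}$. Therefore $C_E^2=2n$ and $C_\delta\cdot C_{\cO}=-c_1^2/2$, whence $\deg\mathfrak b=c_2$.

Let $P$ be the union of the linear systems \eqref{eq:class} with $\deg\mathfrak b=c_2$, and let $\beta\in\NS(J)$ be their class. Since $\beta^2=2n$ and $\beta\cdot T_b=r$, this class is ample, and $P$ is a $\mathbb P^{n-1}$-bundle over $\Pic^{c_2}(B)\cong B$. Every effective divisor of class $\beta$ has a translate in $P$. We obtain the {\em spectral map}
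\[
H:\mathcal S\to P,\qquad E\mapsto C_E.
\]
Conversely, if $\F$ is a pure sheaf whose support belongs to $P$, then $\det\Psi(\F)\in\delta\otimes\pi^*\Pic(B)$ by \eqref{eq:fibre}. If $\Psi(\F)$ is a vector bundle, its rank is $r$ and its second Chern class is $c_2$.

We say that the invariants, or the class $\beta$, are {\em split} if $J$ contains an elliptic curve $A$ with $\beta\cdot A=1$. For example, if $B$ and $T$ are not isogenous, this means that $c_2=1$.

\begin{lemma}\label{lem:range}
In the irreducible range $\beta$ is not split. If moreover $r\ge3$ and $n\ge5$, then $\beta$ is very ample.
\end{lemma}

\begin{proof}
Suppose that some $C\in P$ has at least two horizontal components and $k$ vertical ones, all counted with multiplicity. Take a twisted line bundle on each horizontal component, and let $E$ be the direct sum of their transforms. By \eqref{eq:points}, twisting one of them by a suitable divisor gives $\det E\cong\delta$. Then $c_2(E)=c_2-k$, and a subsheaf of colength $k$ is a reducible sheaf with invariants $(r,\delta,c_2)$. So there is no such $C$ in the irreducible range.

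If $\beta\cdot A=1$, then $A$ is horizontal because $r\geq 2$. The class $\beta-nA$ has square 0 and degree 1 on $A$, so it is the class of an elliptic curve $A'$. When $n=1$, we have $\beta\cdot A'=1$ and $A'$ is horizontal too. A translate of $A'+nA$ is then a curve of the excluded type.

If $n\ge5$ and $\beta$ is not very ample, Reider's theorem \cite{Reider} gives an elliptic curve $A$ with $\beta\cdot A\le2$. It is horizontal if $r\ge3$. The class $\beta-2A$ has positive square and positive degree on $A$, so it is effective, and we conclude in the same way.
\end{proof}

\section{An elliptic bundle over the space of spectral curves}

Let $\cC\subset J\times P$ be the universal divisor, and put $h:=c_1(\cO(\cC)|_{\{x\}\times P})$. For general $x\in J$, this is the class of the divisor $h_x$ of curves through $x$.

\begin{lemma}\label{lem:h}
The class $h$ is ample, it has degree 1 on the lines in the fibres of $P\to B$, and $h^n=r$.
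\end{lemma}

\begin{proof}
The curves parametrised by a positive-dimensional subvariety $Y\subset P$ cover $J$. So a general $h_x$ cuts out a non-empty divisor on $Y$. By induction $h^{\dim Y}\cdot Y>0$, and $h$ is ample by the Nakai--Moishezon criterion.

Let $\mathcal L$ be the family of the line bundles \eqref{eq:class} on $J\times\Pic^{c_2}(B)$, normalised to be trivial over $x$. Then $P$ is the bundle of lines in the direct image $V$ of $\mathcal L$, and $h=c_1(\cO_P(1))$. We have $c_1(\mathcal L)=\beta+\eta$, where $\eta$ is the Poincar\'e class on $B\times\Pic^{c_2}(B)$, of square $-2$. By Grothendieck--Riemann--Roch,
\[
h^n=-\deg V=-(\beta+\eta)^3/6=\beta\cdot T_b=r.\qedhere
\]
\end{proof}

Write $\Theta=\cO_B(b_1+\dots+b_m)$ with distinct points $b_i$. The restriction of $\cO_J(C)$ to $T_{b_i}$ is independent of $C\in P$. By the seesaw theorem we can fix an isomorphism
\begin{equation}\label{eq:seesaw}
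\bigotimes_{i=1}^m\cO(\cC)|_{T_{b_i}\times P}\cong R\boxtimes\Xi
\end{equation}
on $T\times P$, where $R\in\Pic(T)$ and $c_1(\Xi)=mh$. Define
\[
Z:=\Xi^*/\langle\tau\rangle .
\]
This is a principal $T$-bundle over $P$, with Chern class $mh\otimes\gamma\in H^2(P,H_1(T,\Z))$. Denote by $\Sigma:\Pic(T)\to T$ the homomorphism $\cO(\sum k_jt_j)\mapsto\prod t_j^{k_j}$.

\begin{proposition}\label{prop:lift}
To each pure sheaf $\F$ with support $C\in P$ one can attach a point $a(\F)\in Z$ over $C$, holomorphically in flat families with reduced base. If $0\to\F'\to\F\to\cO_{(b,t)}\to0$ is exact, then
\[
a(\F)=t^{-1}a(\F'),\qquad \det\Psi(\F)\cong\det\Psi(\F')\otimes\pi^*\cO_B(b).
\]
\end{proposition}

\begin{proof}
Let $q:B\times\C^*\to\C^*$ be the projection, and let $\cD:=\det Rq_*\F$ be the determinant of cohomology \cite{KM}. The cone of $\F\otimes\Theta^{-1}\to\F$ is the direct sum of the derived restrictions of $\F$ to the curves $\{b_i\}\times\C^*$. Moreover, $\det\F$ is canonically the pull-back of $\cO_J(C)$. Using $\tau^*\F\cong\F\otimes\Theta^{-1}$ and \eqref{eq:seesaw}, we obtain a canonical isomorphism
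\[
\tau^*\cD\otimes\widetilde R\otimes\Xi_C\cong\cD,
\]
where $\widetilde R$ is the pull-back of $R$ to $\C^*$ and $\Xi_C$ is the fibre of $\Xi$ at $C$. Fix once and for all a trivialisation of $\widetilde R$. A non-zero $u\in\Xi_C$ then defines an isomorphism $\tau^*\cD\to\cD$, by which $\cD$ descends to a line bundle $\cD_u$ on $T$.

Replacing $u$ by $cu$ tensors $\cD_u$ with the bundle of functions satisfying $f(\tau\lambda)=c^{-1}f(\lambda)$. This bundle is $\cO_T([c]-[1])$. Hence
\[
a(\F):=\Sigma(\cD_u)^{-1}\cdot[u]\in Z
\]
does not depend on $u$. The construction commutes with base change. For a flat family over $S$, a local holomorphic choice of $u$ makes the $\cD_u$ into a line bundle on $T\times S$, so $a$ is holomorphic.

The inclusion $\F'\subset\F$ identifies $\cD(\F')$ with $\cD(\F)$ away from the points over $t$, compatibly with descent. This identification has simple zeros at those points. Thus $\cD_u(\F)\cong\cD_u(\F')(t)$, which is the first formula. The second follows from \eqref{eq:points}.
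\end{proof}

We write $a(E):=a(\widehat E)$, so that $a:\mathcal S\to Z$ is a holomorphic lift of $H$. For reduced $C\in P$, define a homomorphism $\nu=(\nu_B,\nu_T):\Pic(C)\to\Pic(B)\times T$ by
\[
\nu\Big(\cO_C\big(\textstyle\sum k_j(b_j,t_j)\big)\Big):=\Big(\cO_B\big(\sum k_jb_j\big),\ \prod t_j^{-k_j}\Big),
\]
where the $(b_j,t_j)$ are any smooth points of $C$. It is well defined by Abel's theorem on the normalisation. For a twisted line bundle $\F$ on $C$ and $N\in\Pic(C)$, the proposition gives
\begin{equation}\label{eq:equivariant}
\det\Psi(\F\otimes N)\cong\det\Psi(\F)\otimes\pi^*\nu_B(N),\qquad
a(\F\otimes N)=\nu_T(N)\,a(\F).
\end{equation}

To discuss stability we use the additive function $d(\F):=\deg\det\Psi(\F)$ on twisted sheaves. By \eqref{eq:points}, $d(\cO_x)=1$ and $d(Q_y)=0$. In particular, $d$ is the usual degree on line bundles over a vertical curve.

\section{Two-dimensional moduli spaces}

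In this section $n=1$. Then $P\cong B$, and $\deg\Xi=rm$ by Lemma \ref{lem:h}, so that
\[
Z\cong X/T[r].
\]
The class $\beta$ is a principal polarisation. The elliptic curve $B'\subset J$ corresponding under it to $p^*\Pic^0(B)$ acts simply transitively on $P$ by translations. There are two cases \cite[Section 11.8]{BL}. If $\beta$ is not split, each $C\in P$ is a smooth curve of genus 2 with Jacobian $J$. If $\beta$ is split, each $C\in P$ is a union of two elliptic curves $C_1,C_2$ meeting transversally at one point $o$, and $J\cong C_1\times C_2$. We label the components by their numerical classes. They are horizontal, because $\beta\cdot C_i=1\ne r$. Put $r_i:=C_i\cdot T_b$, so that $r=r_1+r_2$.

By Lemma \ref{lem:transform}, all pure sheaves with support in $P$ correspond to vector bundles.

\begin{lemma}\label{lem:smooth}
If $\beta$ is not split, then all torsion-free sheaves with invariants $(r,\delta,c_2)$ are irreducible, and $a:\M^{st}\to Z$ is bijective.
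\end{lemma}

\begin{proof}
The spectral curves are integral. The pure sheaves with support $C$ are the twisted line bundles on $C$, which form a torsor under $\Pic(C)$. Since $J$ is the Jacobian of $C$, the map $\nu$ is an isomorphism. Now apply \eqref{eq:equivariant}.
\end{proof}

In the split case, for a twisted line bundle $\F$ on $C$, put $\F_i:=\F|_{C_i}$ and
\[
s(\F):=d(\F_1)-r_1\mu .
\]
Modulo $\Z$ this depends only on $C$, and defines a map $\bar s:P\to\R/\Z$.

\begin{lemma}\label{lem:split}
If $\beta$ is split, then $a:\M^{pst}\to Z$ is bijective. A polystable bundle $E$ is stable if and only if $\bar s(C_E)\ne0$, and in that case $\widehat E$ is invertible on $C_E$.
\end{lemma}

\begin{proof}
Fix $z\in Z$ over $C$. We have $\Pic(C)=\Pic(C_1)\times\Pic(C_2)$, and $\nu$ maps the subgroup of bidegree $(0,0)$ isomorphically onto $\Pic^0(B)\times T$. So $\nu$ is surjective, and its kernel is generated by $N_0=(\cO_{C_1}(o),\cO_{C_2}(-o))$. By \eqref{eq:equivariant}, the twisted line bundles $\F$ with $\det\Psi(\F)\cong\delta$ and $a(\F)=z$ form a single orbit of $N_0$. Since $s(\F\otimes N_0)=s(\F)+1$, each real number congruent to $\bar s(C)$ occurs exactly once as a value of $s$ on this orbit.

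The non-invertible pure sheaves with support $C$ are the direct sums of a twisted line bundle on $C_1$ and one on $C_2$. Each is of the form
\[
\operatorname{gr}\F:=\F_1\oplus\F_2(-o)
\]
for a unique invertible $\F$. Both $\F$ and $\operatorname{gr}\F$ are subsheaves of $\F_1\oplus\F_2$ with quotient $\cO_o$. By Proposition \ref{prop:lift}, they give the same determinant and the same point of $Z$. Thus the bundles with determinant $\delta$ and image $z$ are the $\Psi(\F)$ and the $\Psi(\operatorname{gr}\F)$, for $\F$ in the above orbit.

The only proper pure quotients of $\F$ are $\F_1$ and $\F_2$. Hence the only torsion-free quotients of $\Psi(\F)$ of intermediate rank are $\Psi(\F_1)$ and $\Psi(\F_2)$. As $d(\F_1)+d(\F_2)=r\mu+1$, the bundle $\Psi(\F)$ is stable exactly when $0<s(\F)<1$. It is simple, so it is not polystable otherwise. The bundle $\Psi(\operatorname{gr}\F)$ is a sum of two irreducible bundles, and is polystable exactly when $s(\F)=0$. Precisely one member of the orbit has $0\le s<1$, and the lemma follows.
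\end{proof}

\begin{lemma}\label{lem:circles}
The set $\bar s^{-1}(0)$ consists of $me$ equally spaced parallel circles in $P$, where $e$ divides $r_1r_2$.
\end{lemma}

\begin{proof}
Fix $C\in P$. For $x\in J$ put $\psi_i(x):=\Sigma\big(\cO_J((C_i+x)-C_i)|_{T_b}\big)$. This is the composition of $J\to J/C_i$ with the dual of the isogeny $T\to J/C_i$, which has degree $r_i$. Since $J\cong J/C_1\times J/C_2$ and $B'=\ker(\psi_1\psi_2)$, the map $\psi_1:B'\to T$ is an isogeny of degree $r_1r_2$.

Let $\ell:T\to\R/\Z$ be given by $\log|\lambda|/\log|\tau|$. By \eqref{eq:fibre} and \eqref{eq:degree},
\[
\bar s(C+x)=\bar s(C)+m\,\ell(\psi_1(x))\qquad(x\in B').
\]
The kernel of $\ell$ is connected, so the image of $\ell\circ\psi_1$ on first homology has an index $e$ dividing $r_1r_2$. Each fibre of $\bar s$ therefore has $me$ components.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a primary Kodaira surface with any Gauduchon metric, and let $(r,\delta,c_2)$ be any invariants with $r\ge2$ and $n=1$. Then
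\[
a:\M^{pst}\longrightarrow X/T[r]
\]
is a homeomorphism, and maps $\M^{st}$ biholomorphically onto a dense open subset.

In the irreducible range, $\M^{st}\cong X/T[r]$. Outside it, the complement of $\M^{st}$ consists of $me$ disjoint real 3-tori, with $e\mid r_1r_2$, and $\M^{st}$ is a disjoint union of $me$ copies of the product of an annulus with $T$. In rank 2 there are exactly $m$ copies.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:range} and \ref{lem:smooth}, the irreducible range is the non-split case. The map $a$ is bijective by Lemmas \ref{lem:smooth} and \ref{lem:split}. On $\M^{st}$ it is an injective holomorphic map of smooth surfaces, hence an open embedding. In the split case its image is the part of $Z$ over the complement of the circles of Lemma \ref{lem:circles}. This complement consists of $me$ isomorphic annuli, on each of which $\Xi$ is trivial.

It remains to consider the topology. Suppose that a sequence of Hermite--Einstein connections converges to one defining $E$. The corresponding bundles are eventually represented by points of the Kuranishi space of $E$ tending to the origin. So $a$ is continuous by Proposition \ref{prop:lift}. Next, $\M^{pst}$ is compact by Uhlenbeck's theorem. Indeed, bubbling would produce a holomorphic bundle with invariants $(r,\delta,c_2-k)$ and $k>0$, whose spectral curve would have square $2(1-rk)<0$. This is impossible on an abelian surface. The continuous bijection $a$ is therefore a homeomorphism.
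\end{proof}

\begin{proposition}\label{prop:universal}
For $n=1$ there is always a universal bundle on $X\times\M^{st}$.
\end{proposition}

\begin{proof}
Fix $C\in P$ and $x_0\in C$, and define $\iota:P\to J$ by $\iota(C+x)=x_0+x$ for $x\in B'$. This selects a point on each spectral curve. Let $\mathcal W$ be a twisted line bundle near the curve $\iota(P)$. If $\mathcal E$ is a universal family over an open set $U\subset\M^{st}$, then
\[
N(\mathcal E):=(\iota\circ H,\mathrm{id})^*(\widehat{\mathcal E}\otimes\mathcal W^{-1})
\]
is an ordinary line bundle on $U$, because each $\widehat E$ is invertible on its support. A scalar automorphism of $\mathcal E$ acts on $N(\mathcal E)$ by the same scalar. Hence the families $\mathcal E\otimes N(\mathcal E)^{-1}$ are canonically isomorphic on overlaps, and they glue.
\end{proof}

\begin{remark}
By Theorem \ref{thm:main}, the complex structure of $\M^{st}$ extends across the reducible connections. Teleman \cite{Teleman} found an extension of this kind across certain circles of reductions on class VII surfaces.
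\end{remark}

\section{Higher-dimensional moduli spaces}
\label{sec:higher}

From now on $n\ge2$ and $\beta$ is not split. We denote by $\M$ any Hausdorff open subset of $\mathcal S$ containing $\M^{st}$. This covers both $\M^{st}$ itself and the compact spaces of \cite{Toma}. Let $P^{sm}\subset P^{red}\subset P$ be the sets of smooth and of reduced curves, and let $\M^{sm}$ and $Z^{sm}$ be the preimages of $P^{sm}$. A curve $C\in P^{sm}$ is connected of genus $n+1$, and we put
\[
A_C:=\ker\nu_B,\qquad K_C:=\ker\nu .
\]
By the Lefschetz theorem $H_1(C,\Z)\to H_1(J,\Z)$ is onto. So $A_C$ and $K_C$ are abelian varieties of dimensions $n$ and $n-1$, and $\nu_T$ identifies $A_C/K_C$ with $T$. Let $G$ be the identity component of $\Pic^0(J)\cap A_C$ in $\Pic^0(C)$. The restriction of $\nu$ to $\Pic^0(J)$ is an isogeny independent of $C$. Thus $G$ is an elliptic curve independent of $C$, the map $\nu_T:G\to T$ is an isogeny, and $A_C=K_C+G$.

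\begin{lemma}\label{lem:curves}
Let $|L|$ be a fibre of $P\to B$.

{\rm (i)} The general member of $|L|$ is smooth. The monodromy of the family of smooth members has neither invariants nor coinvariants on $H_1(K_C,\Q)$.

{\rm (ii)} The non-reduced members have codimension at least 2 in $|L|$.

{\rm (iii)} If $C'+C''\in|L|$, with $C',C''$ effective and non-zero, then $C'\cdot C''\ge2$.
\end{lemma}

\begin{proof}
(i) As $\beta$ is not split, $|L|$ has no fixed component. It is free for $n\ge3$, it has four simple base points for $n=2$, and its general member is smooth \cite[Sections 4.1 and 10.1]{BL}. The universal curve over $|L|$ is thus a projective bundle over $J$ or a blow-up of $J$, and has the same $H^1$ as $J$. By the global invariant cycle theorem \cite[4.1.1]{HodgeII}, the invariant part of $H^1(C,\Q)$ is $H^1(J,\Q)$. Its orthogonal complement is a self-dual representation without invariants, isomorphic to $H^1(K_C,\Q)$.

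(ii) Consider the space of all effective divisors of class $\beta$, and an irreducible component $Y$ of the locus of singular ones. Suppose that all members of $Y$ are non-reduced. Choose one lying on no other component, and write it as $\sum D_j$ with $D_j$ integral, allowing repetitions. The divisors $\sum(D_j+x_j)$, $x_j\in J$, are connected and not integral. They form an irreducible family of singular divisors, so they lie in $Y$. The general one is reduced, a contradiction. Hence the non-reduced divisors have codimension at least 2. Translations permute the linear systems of class $\beta$ transitively, so the same holds in $|L|$.

(iii) Ample divisors are numerically connected, so $C'\cdot C''\ge1$. If equality holds, the Hodge index theorem and the evenness of the intersection form give, say, $C'^2=0$. Then $C'$ is a sum of elliptic curves and $\beta\cdot C'=1$, so $\beta$ is split.
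\end{proof}

The next proof uses the dual graph in the manner of Oda and Seshadri \cite{OS}.

\begin{lemma}\label{lem:sections}
The map $H:\M^{st}\to P$ has a local holomorphic section near every $C\in P^{red}$.
\end{lemma}

\begin{proof}
Let $C_i$ be the components of $C$ and put $r_i=C_i\cdot T_b$. Form the graph with $C_i\cdot C_j$ edges between distinct vertices $i$ and $j$. By Lemma \ref{lem:curves}(iii), it is connected and every edge lies on a cycle. For a set $I$ of vertices, let $C_I$ be the corresponding subcurve and $e(I)$ the number of edges inside $I$.

Since $\nu_B$ is onto, there is a twisted line bundle $\F$ on $C$ with $\det\Psi(\F)\cong\delta$. Put $s_i:=d(\F|_{C_i})-r_i\mu$. The colength of $\cO_{C_I}$ in $\bigoplus_{i\in I}\cO_{C_i}$ is $e(I)$, so
\begin{equation}\label{eq:subcurve}
d(\F|_{C_I})-\mu\sum_{i\in I}r_i=\sum_{i\in I}s_i-e(I).
\end{equation}
In particular, $\sum_is_i$ is the total number of edges. As the graph is connected, we can assign real weights with sum 1 to the two ends of each edge so that the weights at each vertex $i$ add up to $s_i$. Every edge lies on a cycle, so after adding a general real 1-cycle no weight is an integer.

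Replace all weights by their fractional parts. The two weights of an edge still add up to 1, and the $s_i$ change by integers with sum 0. We realise this change by tensoring $\F$ with a line bundle $N$ of that multidegree. After correcting $N$ by a divisor of degree 0 on a horizontal component, $\nu_B(N)$ is trivial, so the determinant is unchanged. We may thus assume that all weights lie in $(0,1)$.

If $C_i$ is vertical, we now have $0<\deg\F|_{C_i}<C_i\cdot(C-C_i)$. So $\F|_{C_i}$ has positive degree, and the largest subsheaf of $\F$ supported on $C_i$ has negative degree. By Lemma \ref{lem:transform}(ii), $E=\Psi(\F)$ is a vector bundle. The transform of a torsion-free quotient of $E$ of intermediate rank is $\F|_{C_I}$ for some proper non-empty $I$. For such $I$, the right side of \eqref{eq:subcurve} is a non-empty sum of weights, hence positive. Therefore $E$ is stable.

After untwisting, $\F$ is given by a divisor in the smooth locus of $C$. Moving its points extends $\F$ to the nearby curves of $P$. The transforms form a holomorphic family of stable bundles, since local freeness and stability are open conditions. Their determinants are $\delta\otimes\pi^*N_u$, with $N_u\in\Pic^0(B)$ depending holomorphically on the parameter $u$. Twisting by a local $r$-th root of $N_u^{-1}$ gives the section.
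\end{proof}

We next rule out components lying over the singular curves, by the usual isotropy argument for support maps (compare \cite{DM}).

\begin{lemma}\label{lem:isotropic}
Every fibre of $H:\mathcal S\to P$ has dimension at most $n$.
\end{lemma}

\begin{proof}
Let $S$ be a small connected open subset of the smooth locus of the reduced fibre over $C$. It suffices to show that the symplectic form vanishes on $S$. Transforming and untwisting a universal family gives a flat family $\F$ of simple sheaves on $J$ with support $C$. These operations preserve Kodaira--Spencer classes $\kappa(u)$ and Yoneda products. On both $X$ and $J$, the trace is an isomorphism on $\Ext^2$ of a simple sheaf. So we must show that $\omega_\F(u,v):=\tr(\kappa(u)\circ\kappa(v))$ vanishes. We may shrink $S$, and so assume that the finitely many sheaves occurring below are $S$-flat.

The form $\omega_\F$ is additive in exact sequences of flat families, since the Kodaira--Spencer classes respect the filtration and the trace is additive. Let $\rho:\widetilde C\to J$ be the normalisation of $C_{red}$. Filtering by powers of the ideal of $C_{red}$, we reduce to sheaves $\cG$ on $C_{red}\times S$. The kernel and cokernel of $\cG\to\rho_*\rho^*\cG$ are filtered by sheaves on slices $\{x\}\times S$ with $x\in C$, and these are also direct images from $\widetilde C\times S$. So we are reduced to direct images of flat families on $\widetilde C$. For those the Yoneda product factors through an $\Ext^2$ group on a smooth curve, which is zero.
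\end{proof}

\begin{theorem}\label{thm:higher}
Let $X$ carry any Gauduchon metric, and let $(r,\delta,c_2)$ be non-split invariants with $r,n\ge2$. Then:

{\rm (i)} $\M$ is non-empty and connected, and $\M^{sm}$ is dense in it. The map $a:\M^{sm}\to Z^{sm}$ is a proper submersion whose fibres are abelian varieties of dimension $n-1$.

{\rm (ii)} The map $a_*:H_1(\M,\Q)\to H_1(Z,\Q)$ is an isomorphism, and $b_1(\M)=3$.

{\rm (iii)} $\M$ contains an elliptic curve which is rationally homologous to zero. In particular, it has no K\"ahler metric.
\end{theorem}

\begin{proof}
(i) Sheaves with smooth spectral curve $C$ are irreducible bundles. By \eqref{eq:equivariant}, $H^{-1}(C)$ is a torsor under $A_C$. A local section of $H$ over $U\subset P^{sm}$ gives a holomorphic bijection, hence a biholomorphism, from the family of the $A_C$ to $H^{-1}(U)$. In these terms $a$ is given by $\nu_T$. This proves the last assertion and the connectedness of $\M^{sm}$. By Lemma \ref{lem:isotropic}, the analytic subset $\M\setminus\M^{sm}$ has dimension less than $2n$.

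(ii) The fibres of $\M^{sm}\to Z^{sm}$ are torsors under $K_C$. By Lemma \ref{lem:curves}(i), this map is an isomorphism on $H_1(\,\cdot\,,\Q)$. The maps $H_1(\M^{sm})\to H_1(\M)$ and $H_1(Z^{sm})\to H_1(Z)$ are onto. The kernel of the second is generated by meridians of the divisors in $Z\setminus Z^{sm}$, which are preimages of divisors in $P$. By Lemmas \ref{lem:curves}(ii) and \ref{lem:sections}, a small disc transverse to such a divisor of $P$ at a general point lifts to $\M$. The boundary of the lift is mapped by $a$ to a meridian. So the meridians vanish in $H_1(\M,\Q)$, and $a_*$ is an isomorphism. Since $Z$ has Chern class $mh\otimes\gamma$, the group $H_1(Z,\Q)$ is an extension of $H_1(B,\Q)$ by $H_1(T,\Q)/\Q\gamma$.

(iii) Tensoring $\widehat E$ with an element of $\Pic^0(J)$ replaces $E$ by $t^*E\otimes\pi^*N$, with $t\in T$ and $N\in\Pic^0(B)$. This changes determinants only by elements of $\pi^*\Pic^0(B)$, so it preserves stability. Elements of $G$ preserve the determinant $\delta$ by \eqref{eq:equivariant}. Hence $G$ acts on $\M^{st}$, freely on $\M^{sm}$. Write $G=S_1\times S_2$ as a product of circles, with $\nu_{T*}[S_1]\in\Z\gamma$. By (ii), for $E\in\M^{sm}$ the loop $S_1\cdot E$ bounds a rational 2-chain in $\M^{st}$. Sweeping this chain by $S_2$ shows that the elliptic curve $G\cdot E$ is a rational boundary.
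\end{proof}

\section{Isomorphic pairs of moduli spaces}

We now recover the original data from $\M$. Objects attached to a second moduli space $\M'$, over a surface $X'$ with its own metric, carry a prime.

It is convenient to admit the Douady space $\M=X^{[n]}$ as the case $r=1$. Here $P=\Sym^nB$, the bundle $\Xi$ is the descent of $\Theta^{\boxtimes n}$, and $a$ is induced by $(z_1,\dots,z_n)\mapsto z_1\otimes\dots\otimes z_n$. Then $c_1(\Xi)=mh$, where the class $h$ of $b+\Sym^{n-1}B$ satisfies Lemma \ref{lem:h} with $r=1$. We let $P^{sm}$ be the set of reduced divisors and put $P^{red}=P$. Over $P^{sm}$ we have $A_C=T^n$, and $\nu_T$ is the product map. The monodromy is the symmetric group, which has no coinvariants on $H_1(K_C,\Q)$. Local sections of $\pi$ give local sections of $X^{[n]}\to P$ everywhere. These are the only properties used in the next two proofs.

\begin{lemma}\label{lem:factor}
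Every meromorphic map $F:\M\dashrightarrow Z'$ is holomorphic. There are a homomorphism $\epsilon:T\to T'$ and an $\epsilon$-equivariant holomorphic map $\bar F:Z|_{P^{red}}\to Z'$ such that $F=\bar F\circ a$ over $P^{red}$.
\end{lemma}

\begin{proof}
The ample class $h'$ vanishes in $H^2(Z',\Q)$, so every irreducible compact curve in $Z'$ is a fibre of $Z'\to P'$. In particular $Z'$ has no rational curves, and $F$ is holomorphic because $\M$ is smooth.

For $C\in P^{sm}$, the fibre $H^{-1}(C)$ is connected and projective. So $F$ maps it to a single fibre of $Z'$, by an affine map with some linear part $A_C\to T'$. On $H_1$, these linear parts form a morphism from a local system on $P^{sm}$ to a constant one. By Lemma \ref{lem:curves}(i) they vanish on $K_C$. They are therefore of the form $\epsilon\circ\nu_T$, with $\epsilon$ independent of $C$.

For a local section $\sigma$ of $H$, set $\bar F(t\cdot a(\sigma(C))):=\epsilon(t)\cdot F(\sigma(C))$. Over $P^{sm}$ this map satisfies $F=\bar F\circ a$, and is determined by that identity. By density, the local definitions glue over $P^{red}$ and the identity persists.
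\end{proof}

\begin{theorem}\label{thm:torelli}
Let each of $\M$ and $\M'$ be either a moduli space as in Theorem \ref{thm:higher}, or the Douady space of $n\ge2$ points on a primary Kodaira surface. If $\M$ and $\M'$ are bimeromorphic, then $X\cong X'$ and $r=r'$.
\end{theorem}

\begin{proof}
Let $f:\M\dashrightarrow\M'$ be bimeromorphic. Apply Lemma \ref{lem:factor} to $a'\circ f$ and $a\circ f^{-1}$. The two resulting equivariant maps are inverse to each other on non-empty open sets. So $\epsilon:T\to T'$ is an isomorphism. The induced map $\varphi:P^{red}\to P'$ is rational by Levi's extension theorem and Lemma \ref{lem:curves}(ii), and it is birational by symmetry. Passing to Albanese varieties gives $B\cong B'$.

The equivariant map identifies the $T'$-bundles $\epsilon_*Z$ and $\varphi^*Z'$ over $P^{red}$. Hence
\begin{equation}\label{eq:chern}
mh\otimes\epsilon_*\gamma=m'\varphi^*h'\otimes\gamma'.
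\end{equation}
A general line in a fibre of $P\to B$ lies in $P^{red}$. Evaluating on it gives $m\,\epsilon_*\gamma=m'k\gamma'$ for an integer $k\ge0$. Both $\epsilon_*\gamma$ and $\gamma'$ are primitive, so $\epsilon_*\gamma=\gamma'$ and $m'\mid m$. By symmetry $m=m'$. Moreover, $\epsilon$ lifts to the identity of $\C^*$, so $\tau=\tau'$. Thus $X\cong X'$.

The bundle $\varphi^*\Xi'$ extends to a line bundle $\Xi_1$ on $P$, numerically equivalent to $\Xi$ by \eqref{eq:chern}. By Hartogs' theorem, pull-back gives injections
\[
H^0(P',\Xi'^{\,k})\longrightarrow H^0(P,\Xi_1^k).
\]
So $\chi(\Xi'^{\,k})\le\chi(\Xi^k)$ for large $k$, and equality holds by symmetry. Comparing leading terms and using Lemma \ref{lem:h}, we get $r=r'$.
\end{proof}

The last injections are thus bijective for large $k$. As both line bundles are ample, $\varphi$ extends to an isomorphism $P\to P'$. This allows us to use the discriminant of the spectral map, as is done for Higgs bundles in \cite{BG}.

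\begin{theorem}\label{thm:c1}
Let $\M$ and $\M'$ be as in Theorem \ref{thm:higher}, with $\beta$ and $\beta'$ very ample. If they are biholomorphic, then there is an isomorphism $\phi:X\to X'$ such that
\[
\phi^*c_1'-c_1\in r\NS(X)+\operatorname{Tors}\NS(X).
\]
\end{theorem}

\begin{proof}
Let $f:\M\to\M'$ be biholomorphic. It covers an isomorphism $\varphi:P\to P'$, which maps a given fibre $|L|$ of $P\to B$ linearly onto a fibre $|L'|$.

\medskip
{\em Step 1. There is an isomorphism of surfaces $j:J\to J'$ with $\varphi(C)=j(C)$ for all $C\in|L|$.}

If a local section of $H$ passes through $E$, then $\widehat E$ is invertible on $C_E$. Indeed, along the section the transform is locally the cokernel of a square matrix whose determinant defines $\cC$. Since $\cC$ is smooth, this matrix has corank at most one everywhere.

The singular members of $|L|$ form the dual variety of $J$. This is an irreducible hypersurface, and its general point is a curve with a single node, integral by Lemma \ref{lem:curves}(iii). The direct image of a suitable twisted line bundle from the normalisation of such a curve gives a point of $\M^{st}$ through which no local section passes. On the other hand, local sections pass through all points of $\M^{sm}$. The same holds for $\M'$. So $\varphi$ identifies the two dual varieties, and biduality gives $j$.

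\medskip
{\em Step 2. We have $j^*[\alpha']=\pm[\alpha]$.}

Identify $J'$ with $J$ through $j$. For smooth $C\in|L|$, the linear part of $f$ is an isomorphism $\Lambda:A_C\to A'_C$ commuting with monodromy. By Lemma \ref{lem:curves}(i), it preserves $K_C$ and maps $G$ to $G'$. The vanishing homology $H_1(K_C,\Q)$ is absolutely irreducible \cite[5.5]{WeilI}, so $\Lambda$ acts on $K_C$ as a constant sign $e$. Since $A_C=K_C+G$,
\begin{equation}\label{eq:linear}
\Lambda(N)\otimes N^{-e}\in\Pic^0(J)\qquad\text{for all }N\in A_C.
\end{equation}

Let $\Pi\subset|L|$ be a general plane, and let $U\subset\Pi$ be the set of curves which are smooth or have a single node. Its complement is finite. Cover $U$ by open sets $U_i$ carrying restrictions $\sigma_i$ of local sections of $H$. By Step 1, $\sigma_i$ and $f\circ\sigma_i$ give line bundles $\F_i$ and $\F_i'$ on $\cC_{U_i}$, twisted by $\alpha$ and $\alpha'$. The bundles $\cG_i:=\F'_i\otimes\F_i^{-e}$ are twisted by $\xi:=\alpha'\alpha^{-e}$.

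The curves over $U$ are integral, so their relative Picard space is separated. It contains $\Pic^0(J)\times U$ as a closed subspace, by Kodaira vanishing. By \eqref{eq:linear} and density, the cocycle $\cG_i\otimes\cG_k^{-1}$ takes values in this subspace. Through the normalised Poincar\'e bundle, it defines a class $\eta\in H^2(J\times U,\cO^*)$ which is trivial on each $J\times U_i$. On $\cC_U$, the classes $\xi$ and $\eta$ are locally trivial over $U$ and have the same image in $H^1(U,R^1\mathrm{pr}_*\cO^*)$. By the Leray spectral sequence, they differ by a class from $U$.

Now $H^1(U,\Q)=0$ and $H^2(U,\Q)=\Q h$. The K\"unneth formula for $[\eta]$ therefore gives
\[
[\xi]=h\cup\theta+\zeta\quad\text{in }H^3(\cC_U,\Q),
\]
with $\theta\in H^1(J,\Q)$ and $\zeta\in H^3(U,\Q)$. Multiply by $\beta$ and integrate along the fibres of $\cC_U\to U$. The classes $[\xi]$ and $h\cup\theta$ extend to $\cC_\Pi$, and $H^3(\Pi,\Q)=0$, so we get $2n\zeta=0$. The threefold $\cC_\Pi$ is a $\mathbb P^1$-bundle over $J$, and $\cC_\Pi\setminus\cC_U$ has codimension 2. Hence
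\[
H^3(J,\Q)\oplus h\cup H^1(J,\Q)=H^3(\cC_\Pi,\Q)
\]
injects into $H^3(\cC_U,\Q)$. It follows that $[\xi]=0$ on $J$.

\medskip
{\em Step 3. Comparison of the Chern classes.}

By Theorem \ref{thm:torelli} we may take $X'=X$. By Step 2 and Poincar\'e duality, $j_*\gamma=\pm\gamma$. The linear part of $j$ thus preserves $T\subset J$ and acts on it as $\pm1$. Translations and inversion act trivially on $\NS(J)$. So $\beta'=j_{0*}\beta$, where $j_0(b,t)=(\rho(b),\psi(b)t)$ for some group automorphism $\rho$ of $B$ and some $\psi\in\Hom(B,T)$.

Let $\hat c_1\in\Hom(B,T)$ be the linear part of the section $C_\delta$. The map $c_1\mapsto\hat c_1$ identifies $\NS(X)/\operatorname{Tors}$ with $\Hom(B,T)$; see \cite[Section 2]{AMT}. By \eqref{eq:class}, $\hat c_1$ is also the linear part of $b\mapsto\Sigma(L|_{T_b})$, for any $L$ of class $\beta$. Therefore $\hat c_1'\circ\rho=\hat c_1+r\psi$, in additive notation. After composition with a translation, $\rho$ preserves $\Theta$ and lifts to an automorphism $\phi$ of $X$, which has the required property.
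\end{proof}

\begin{corollary}\label{cor:classification}
Let $(r,\delta,c_2)$ on $X$ and $(r',\delta',c_2')$ on $X'$ be in the irreducible range, with $r\ge3$, $n\ge5$ and $\gcd(r,m)=1$. The two moduli spaces of stable bundles are biholomorphic if and only if $r=r'$, $n=n'$, and $\phi^*\delta'\cong\delta\otimes N^r$ for some isomorphism $\phi:X\to X'$ and some $N\in\Pic(X)$. The same holds for the moduli spaces of stable torsion-free sheaves.
\end{corollary}

\begin{proof}
The conditions are sufficient, by $E'\mapsto\phi^*E'\otimes N^{-1}$. Conversely, an isomorphism gives $n=n'$, and $r=r'$ by Theorem \ref{thm:torelli}. By Lemma \ref{lem:range}, Theorem \ref{thm:c1} applies. Finally, both $\Pic^0(X)$ and $\operatorname{Tors}\NS(X)\cong\Z/m\Z$ are $r$-divisible.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} covers every two-dimensional moduli space with fixed determinant. For $n\ge2$ we have not treated split invariants. We also leave open how much of $c_1$ is determined by $\M$ when $\beta$ is not very ample, and how much of its torsion part when $\gcd(r,m)>1$.
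\end{remark}

\end{document}
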